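\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vmid}{\mathsf{mid}}
\newcommand{\vout}{\mathsf{out}}

\title{The Existence of Markov Embeddings is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

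\begin{document}
\maketitle

\begin{abstract}
We study when the merging of states can be undone within the class of Markov chains. Under strong lumpability, a local condition on the connection graph settles the question. We prove that, once weak lumpability and chains of any finite order are admitted, no algorithm settles it, even if the lumped space has two symbols. From each Turing machine we construct a lumping. If the machine rejects, the lumping has a right inverse that acts on trajectories and preserves Markovianity and the divergence rate. If the machine accepts, the lumping sends no Markov chain of finite order to a Markov chain of finite order. It is therefore undecidable whether a factor map between mixing shifts of finite type is Markovian in the sense of Boyle and Tuncel (1984), and the decision procedure requested by Boyle and Petersen does not exist. The problem is complete for the recursively enumerable sets, and the order needed to lift a fair coin has no computable bound.
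\end{abstract}

\section{Introduction}

Let $\mu$ be the law of a stationary Markov chain that moves along the edges of a finite digraph $(\calY,\calE)$, and let $\kappa\colon\calY\to\calX$ merge some of its states. The lumped process has law
\[
\kappa_\star\mu(x_1\cdots x_n)=\sum_{y_1\in\kappa^{-1}(x_1)}\cdots\sum_{y_n\in\kappa^{-1}(x_n)}\mu(y_1\cdots y_n).
\]
Lumping is the basic form of data-processing, and its right inverses are the basic lossless operations. For independent observations a right inverse always exists, since each symbol can be split at random. These splittings are the congruent Markov morphisms of \v{C}encov \cite{cencov}. For Markov chains, Wolfer and Watanabe \cite{WW} require three things of an operation, which we paraphrase.
\begin{enumerate}
\item[(D1)] It is described by a map on transition matrices.
\item[(D2)] It returns a Markov chain.
\item[(D3)] It can be carried out on a trajectory, by a randomized rule that does not know the transition matrix.
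\end{enumerate}
Working with strong lumpability, they characterize the monotone linear right inverses of $\kappa$, which they call Markov embeddings. In their setting existence is a local matter. An embedding exists exactly when, for each lumped edge $(x,x')$, every state above $x$ has an edge to some state above $x'$.

This local condition is not necessary for (D1)--(D3). Take the graph of overlapping pairs $(x_1,x_2)$ and put $\kappa(x_1,x_2)=x_1$. The condition fails, because the current state determines the next lumped symbol. Yet $(X_t)\mapsto((X_t,X_{t+1}))$ is a right inverse that meets all three requirements. The higher-order operations discussed at the end of \cite{WW} enlarge the possibilities further. This leaves the following question.

\begin{quote}
Which lumpings have a right inverse? More modestly, for which $(\calY,\calE,\kappa)$ is there even one Markov chain of finite order, allowing all paths of the graph, whose lumped process is Markov of finite order?
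\end{quote}

The second form of the question is the problem of recognizing Markovian factor maps in symbolic dynamics. We show that neither form has an effective answer.

\subsection{Related work}

The study of Markovian functions of a Markov chain goes back to Burke and Rosenblatt \cite{BR}. Kemeny and Snell \cite{KS} separated strong from weak lumpability. When the chain is \emph{given}, one can decide whether its image is Markov, also of higher order; see Rubino and Sericola \cite{RS}, Gurvits and Ledoux \cite{GL}, and Boyle and Petersen \cite{BP}. Our question is different, because only the graph and the lumping are given. For strongly lumpable first-order chains, Watanabe and Wolfer \cite{WW2} have since shown that finer properties, such as forming an exponential family, can be read from these data in polynomial time.

The closest earlier work is that of Boyle and Tuncel \cite{BT}. They introduced Markovian maps, proved that every Markov measure lifts to a Markov measure as soon as one does, and gave sufficient conditions of resolving type. Marcus, Petersen and Williams \cite{MPW} exhibited a factor map that is not Markovian. Walters \cite{Wal} developed the related theory of compensation functions. The survey of Boyle and Petersen \cite{BP} poses the open problem of giving a procedure that decides whether a factor map is Markovian. We know of no earlier solution.

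We borrow two ideas from the theory of computation. The first is to separate halting in one state from halting in another, with a finite object as the witness, as in Gurevich's work on finite semigroups \cite{Gur}. The second is that the run of any finite automaton can be written in a locally checkable way with one extra bit per letter, which is due to Crespi Reghizzi and San Pietro \cite{CS}. We prove the versions we need.

\section{Summary of the main contributions}

The definitions are in Section~\ref{sec:prelim}. Briefly, a lumping is \emph{Markovian} if it sends some fully supported chain of finite order to a chain of finite order. An \emph{embedding of finite order} is a right inverse that satisfies (D1)--(D3) and whose output may have higher order. Turing machines are deterministic, start on the blank tape, and either accept, reject or run forever.

\subsection{Contribution 1: Show that invertible lumpings cannot be recognized}

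\begin{theorem}\label{thm:main}
There is an algorithm which, given a Turing machine $T$, constructs a strongly connected aperiodic digraph $(\calY,\calE)$ and a lumping $\kappa_T\colon\calY\to\{0,1\}$ such that every binary word is the image of a path, and the following hold.
\begin{enumerate}[(i)]
\item If $T$ rejects, then $\kappa_T$ admits an embedding of finite order, which preserves the divergence rate. In particular, a sequence of fair coin tosses is the image of a chain of finite order on $(\calY,\calE)$.
\item If $T$ accepts, then $\kappa_T$ is not Markovian.
\end{enumerate}
\end{theorem}

No algorithm separates the accepting machines from the rejecting ones \cite{Rog}. We therefore obtain the following.

\begin{corollary}\label{cor:undecidable}
It is undecidable whether a lumping admits an embedding of finite order. It is also undecidable whether a one-block factor map from a mixing shift of finite type onto the full $2$-shift is Markovian, and whether the fair coin has a Markov lift under such a map.
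\end{corollary}

\subsection{Contribution 2: Determine the source of the difficulty}

For each fixed order the existence of a lift is decidable (Lemma~\ref{lem:fixed}). The whole difficulty lies in the order, and it is as large as it can be.

\begin{theorem}\label{thm:complete}
The set of Markovian lumpings onto $\{0,1\}$ is many-one complete for the recursively enumerable sets. So is the set of lumpings under which the fair coin has a lift of finite order. On the latter set, the least order of a lift is not bounded by any computable function of $|\calY|$.
\end{theorem}

The obstruction concerns exact finite memory. For every $T$, the fair coin does have a lift under $\kappa_T$ whose memory fades exponentially (Proposition~\ref{prop:fading}).

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and rewrites a Turing machine as a system acting on the two ends of a word. Section~\ref{sec:weights} builds embeddings from weighted graphs. Section~\ref{sec:construction} constructs $\kappa_T$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:order} treats the order of a lift. The proofs of the lemmas are collected in Section~\ref{sec:proofs}.

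\section{Notation and preliminaries}\label{sec:prelim}

We write $|u|$ for the length of a word $u$, $\emptyset$ for the empty word, and $\delta[\cdot]$ for the indicator of a predicate. A function on words is \emph{regular} if its value is determined by the state that some deterministic finite automaton reaches on the word.

\subsection{Markov chains of finite order}

Let $(\calY,\calE)$ be a finite strongly connected digraph. A \emph{chain of order $k$ on $(\calY,\calE)$} is a stationary process $(Y_t)_{t\in\mathbb Z}$ with two properties:
\begin{itemize}
\item a finite word has positive probability exactly when it is a path;
\item the law of $Y_t$ given the past depends only on $Y_{t-k},\dots,Y_{t-1}$.
\end{itemize}
Such a chain also has every order larger than $k$. The probability of a long path is determined by its first $k$ states and its multiset of blocks of length $k+1$. We identify chains of order one with their transition matrices, which form the set $\calW(\calY,\calE)$.

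\subsection{Lumpings and embeddings}

A \emph{lumping} is a surjection $\kappa\colon\calY\to\calX$. Let $\calD$ be the image of $\calE$. We consider lumpings for which every path of $(\calX,\calD)$ is the image of a path. These are the one-block factor maps between the corresponding shifts of finite type.

\begin{definition}[Markovian lumping \cite{BT}]
The lumping $\kappa$ is \emph{Markovian} if there is a chain $\mu$ of finite order on $(\calY,\calE)$ such that $\kappa_\star\mu$ is a chain of finite order on $(\calX,\calD)$. We then call $\mu$ a \emph{lift} of $\kappa_\star\mu$.
\end{definition}

\begin{definition}[Embedding of finite order]
An \emph{embedding of order $k$} for $\kappa$ is a shift-equivariant randomized map $\Sigma$ from trajectories on $\calX$ to trajectories on $\calY$ with the following property. For every $P\in\calW(\calX,\calD)$, if $X$ is the stationary chain with matrix $P$, then almost surely $\Sigma X$ is defined and $\kappa(\Sigma X)=X$, and $\Sigma X$ is a chain of order $k$ on $(\calY,\calE)$.
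\end{definition}

A lumping that admits an embedding of finite order is Markovian.

\subsection{Machines acting on the ends of a word}

Let $\Gamma$ be a finite alphabet containing a letter $\bot$. Let $g,p,q$ be three further letters, and set
\[
\calM=\Gamma^*\,g\,\{p,q\}^*\,g\,\Gamma^* .
\]
Given a finite set of states $S$, a \emph{configuration} is a pair $(s,m)\in S\times\calM$. A \emph{move} is specified by two distinct states $s^+,s^-$, a letter $a\in\Gamma$, a side, and a direction. For every $m\in\calM$, a left move \emph{links} $(s^+,am)$ with $(s^-,m)$, and a right move links $(s^+,ma)$ with $(s^-,m)$. The direction says which of the two is the successor of the other, so a move is either a pop or a push. Moves never alter the central factor in $g\{p,q\}^*g$.

The \emph{ancestors} of a configuration $c$ are the configurations from which $c$ is reached by taking successors zero or more times.

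\begin{lemma}\label{lem:machine}
From a Turing machine $T$ one can compute $\Gamma$, $S$, states $s_0,s_{\acc}\in S$ and a finite set of moves with the following properties.
\begin{enumerate}[(i)]
\item Every configuration has at most one successor, and those with state $s_{\acc}$ have none.
\item Every configuration has finitely many ancestors.
\item The computation from $c_0=(s_0,\bot gpqg\bot)$ stops in the state $s_{\acc}$ if $T$ accepts, and stops in another state if $T$ rejects.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{pf:machine}.
\end{proof}

\section{Embeddings from local weights}\label{sec:weights}

\subsection{Record graphs}

Let $A$ be a finite alphabet containing a separator $\#$ and at least one other letter. A \emph{record} is a word over $A\setminus\{\#\}$.

\begin{definition}[Record graph]
A \emph{record graph} is a finite strongly connected directed multigraph $G$, with edges labelled by $A$ and a distinguished vertex $o$, such that:
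\begin{enumerate}[(i)]
\item the edges entering $o$ are exactly the edges labelled $\#$;
\item there is exactly one loop $\ell$ at $o$;
\item for every record $v$, the set $\Pi(v)$ of paths from $o$ labelled $v\#$ is non-empty.
\end{enumerate}
\end{definition}

A labelled multigraph defines a lumping. The states are its edges, the transitions are the pairs of consecutive edges, and $\kappa$ reads the label.

A \emph{local weighting} of $G$ gives each $\gamma=e_1\cdots e_n\in\Pi(v)$ the weight
\[
w(\gamma)=\prod_{t=1}^n\omega(e_{\max(1,t-k+1)},\dots,e_t),
\]
for some integer $k$ and some positive function $\omega$. It is \emph{normalized} if $\sum_{\gamma\in\Pi(v)}w(\gamma)=1$ for every record $v$.

\subsection{Passing to two symbols}

List the letters of $A$ as $a_0=\#,a_1,\dots,a_r$. Encode $a_i$ by $0^i1$ for $i<r$, and $a_r$ by $0^r$. This is a complete prefix code, and a bit $1$ always ends a codeword. Let $G^{\mathrm{bin}}$ be obtained by subdividing each edge of $G$ into a path that spells the codeword of its label.

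The lumping defined by $G^{\mathrm{bin}}$ takes values in $\{0,1\}$, and every binary word is the image of a path. Its digraph is strongly connected. It is aperiodic because $\ell$ remains a loop.

\begin{lemma}\label{lem:embed}
If a record graph $G$ has a normalized local weighting, then the lumping of $G^{\mathrm{bin}}$ admits an embedding of finite order, and this embedding preserves the divergence rate.
\end{lemma}
\begin{proof}
See Section~\ref{pf:embed}.
\end{proof}

\begin{lemma}\label{lem:induce}
If the lumping of $G^{\mathrm{bin}}$ is Markovian, then so is the lumping of $G$.
\end{lemma}
\begin{proof}
See Section~\ref{pf:induce}.
\end{proof}

\subsection{Storing an automaton in parallel edges}

Let $Z=\{0,1\}\times\{-1,1\}$. To \emph{quadruple} an edge is to replace it with four parallel edges that carry the same label and are indexed by $Z$. The next lemma shows that quadrupled edges can hold an automaton of any size. Only the range of the weights has to grow.

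\begin{lemma}\label{lem:memory}
Let $C$ be a finite alphabet and let $f\colon C^*\to[-1,1]$ be regular. There are an integer $k$ and positive functions $\omega,\omega_{\mathrm{end}}$ such that, for every $n\ge1$ and $u\in C^n$,
\[
\sum_{z\in Z^n}\omega_{\mathrm{end}}(\eta_n)\prod_{t=1}^n\omega(\eta_t)=1+\tfrac12\,4^{-n}f(u).
\]
Here $\eta_t$ lists the last $\min(t,k)$ of the pairs $(u_1,z_1),\dots,(u_t,z_t)$.
\end{lemma}
\begin{proof}
See Section~\ref{pf:memory}.
\end{proof}

\section{The lumping associated with a Turing machine}\label{sec:construction}

The idea is as follows. Each state $s$ of the machine receives a block of quadrupled edges, placed between two simple loops. A long stay in a simple loop erases the memory of a chain of finite order. Such a chain therefore assigns a well-defined number to each word read by the block, and hence to each configuration. If the lumped process is Markov, these numbers must obey one linear relation per move. An accepting computation makes the relations inconsistent. After a rejecting computation they have a finitely supported solution, which Lemma~\ref{lem:memory} realizes.

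\subsection{Construction}

Fix $T$ and the system of Lemma~\ref{lem:machine}. A \emph{test} is a move or one of two symbols $\init,\acc$. Let $B=\Gamma\cup\{g,p,q\}$. The alphabet $A$ consists of $B$, the tests, the separator $\#$, and a buffer letter $b$. For a word $u$, let $\bar u$ be the word obtained by deleting every $b$.

Each test $\rho$ has one or two \emph{branches} $(s,x,y)$, with $x,y\in\Gamma\cup\{\emptyset\}$, and a language $\calM_\rho$:
\[
\begin{array}{l|l|l}
\rho & \text{branches} & \calM_\rho\\\hline
\text{left move} & (s^+,\emptyset,\emptyset),\ (s^-,a,\emptyset) & a\calM\\
\text{right move} & (s^+,\emptyset,\emptyset),\ (s^-,\emptyset,a) & \calM a\\
\init & (s_0,\emptyset,\emptyset) & \bot g\{p,q\}^*g\bot\\
\acc & (s_{\acc},\emptyset,\emptyset) & \calM
\end{array}
\]
Define two regular sets of records,
\[
\calK=\{\rho u\rho:\ \rho\text{ a test},\ \bar u\in\calM_\rho\},
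\qquad
\calI=\{\init\,u\,\init:\ \bar u=\bot gpqg\bot\}\subset\calK .
\]

\paragraph{The automaton $\calN$.}
It has an initial vertex $o$, an accepting vertex $\mathsf{fin}$, and three vertices $\vin_s,\vmid_s,\vout_s$ for each $s\in S$. Its \emph{inner} edges are:
\begin{itemize}
\item an edge $\vin_s\to\vmid_s$ and an edge $\vmid_s\to\vout_s$ for each letter of $B$;
\item a loop at $\vmid_s$ for each letter of $B\cup\{b\}$.
\end{itemize}
Its \emph{outer} edges are one $b$-loop at each $\vin_s$ and at each $\vout_s$, together with the following for each branch $(s,x,y)$ of each test $\rho$:
\begin{itemize}
\item an entrance from $o$ to $\vin_s$, which reads $\rho$ if $x=\emptyset$, and otherwise reads $\rho b^*x$ through one new vertex with a $b$-loop;
\item an exit from $\vout_s$ to $\mathsf{fin}$, which reads $\rho$ if $y=\emptyset$, and otherwise reads $yb^*\rho$ through one new vertex with a $b$-loop.
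\end{itemize}

An accepting path visits the vertices of exactly one state $s$. The word it reads on inner edges is its \emph{content}, which begins and ends with letters of $B$. The two branches of a move have different states. Hence a record $v$ and a state $s$ determine at most one accepting path, and $s$ must belong to a branch of the first letter of $v$. The number $N(v)$ of accepting paths is thus at most $2$, and it is a regular function of $v$.

If $v=\rho u\rho\in\calK$, there is exactly one accepting path for each branch $(s,x,y)$ of $\rho$. Its content $u'$ satisfies $\bar u=x\bar u'y$.

\paragraph{The graph $G_T$.}
We use five automata. Each is given a non-accepting initial vertex with no incoming edge.
\begin{enumerate}
\item[(A1)] The automaton $\calN$, with every inner edge quadrupled.
\item[(A2)] Two copies $\calN',\calN''$ of $\calN$. For each outer edge $i\to j$ of $\calN$, add a \emph{crossing} edge $i'\to j''$ with the same label. Paths start in $\calN'$ and are accepted in $\calN''$. An accepting path is thus an accepting path of $\calN$ together with a choice of one of its outer steps.
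\item[(A3)] The minimal deterministic automaton of $\calK$.
\item[(A4)] A deterministic automaton of $\calI$.
\item[(A5)] A deterministic automaton that accepts the non-empty records outside $\calK$ and whose last state determines $N(v)$, with every edge quadrupled.
\end{enumerate}
Identify the five initial vertices to a single vertex $o$. Add an edge labelled $\#$ from each accepting vertex to $o$, and add the loop $\ell$. Finally, delete the vertices that lie on no closed path through $o$.

Every non-empty record is accepted by (A3) or (A5), so the result $G_T$ is a record graph. It is computable from $T$. Let $\kappa_T$ be the lumping of $G_T^{\mathrm{bin}}$.

\subsection{Rejecting machines}

\begin{proposition}\label{prop:reject}
If $T$ rejects, then $G_T$ has a normalized local weighting.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of ancestors of the last configuration in the computation from $c_0$. By Lemma~\ref{lem:machine}, it has the following properties:
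\begin{itemize}
\item it is finite and contains $c_0$;
\item it contains no configuration with state $s_{\acc}$;
\item two linked configurations are both in $\Omega$ or both outside it;
\item all its members have central factor $gpqg$.
\end{itemize}
Define the regular functions
\[
f_s(u)=-(-1)^{|\bar u|}\,\delta[(s,\bar u)\in\Omega].
\]
Let $F(v)$ be the sum of $f_s(u)$ over the accepting paths of $\calN$ on $v$, where $s$ and $u$ are the state and content of the path. Then $|F|\le N$. The function $F$ vanishes unless $v$ begins and ends with a test. In that case it depends only on $\bar v$, and it is zero for all but finitely many $\bar v$. So $F$ is regular. Moreover,
\begin{equation}\label{eq:F}
F(v)=-\delta[v\in\calI]\qquad\text{for } v\in\calK .
\end{equation}
Indeed, for a move the two terms come from linked configurations whose lengths differ by one, so they cancel. For $\acc$ the only term is zero. For $\init$ the only term is $-1$ if the central factor is $gpqg$, and zero otherwise.

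We now choose the weights. All factors not mentioned are equal to $1$. In particular $w(\ell)=1$. Let $v$ be a record of length $n\ge1$.

In (A1), give each outer edge and the final $\#$-edge weight $1/4$. On the inner edges of the state $s$, use Lemma~\ref{lem:memory} for $f_s$. These weights are local, since the first and last inner edges can be recognized by their endpoints. An accepting path of $\calN$ with state $s$ and content $u$ has $n-|u|$ outer steps. The paths of (A1) above it have total weight
\[
\tfrac14\,4^{-(n-|u|)}\bigl(1+\tfrac12\,4^{-|u|}f_s(u)\bigr).
\]

In (A2), give weight $1/4$ to the outer edges of $\calN'$ and to the final $\#$-edge, and weight $3/4$ to the crossing edges. Summing over the crossing step, the same path of $\calN$ contributes
\[
\tfrac14\bigl(1-4^{-(n-|u|)}\bigr).
\]
Together, (A1) and (A2) give $v$ the weight
\begin{equation}\label{eq:12}
\tfrac14N(v)+\tfrac18\,4^{-n}F(v).
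\end{equation}

In (A3), put the factor $1-N(v)/4$ on the first edge. This is possible because, on $\calK$, $N(v)$ is the number of branches of the first letter. In (A4), give the final $\#$-edge weight $1/8$ and every other edge weight $1/4$. For $v\in\calK$, the total weight is then
\[
\tfrac14N(v)+\tfrac18\,4^{-n}F(v)+1-\tfrac14N(v)+\tfrac18\,4^{-n}\delta[v\in\calI],
\]
which equals $1$ by \eqref{eq:F}.

In (A5), use Lemma~\ref{lem:memory} for the regular function $-F/(4-N)$, which takes values in $[-1,1]$. Put $\omega_{\mathrm{end}}$ and the factor $1-N(v)/4$ on the final $\#$-edge. A record $v\notin\calK$ receives from (A5) the weight
\[
1-\tfrac14N(v)-\tfrac18\,4^{-n}F(v),
\]
and nothing from (A3) or (A4). Adding \eqref{eq:12} gives $1$.
\end{proof}

\subsection{Accepting machines}

\begin{proposition}\label{prop:accept}
If $T$ accepts, then the lumping of $G_T$ is not Markovian.
\end{proposition}

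\begin{proof}
Suppose that a chain $\mu$ on the edges of $G_T$ and its lumped process $\nu$ both have order $k\ge1$. The edges entering $o$ are exactly the $\#$-edges, and $\ell$ is the only one that also leaves $o$. Hence, for every record $v$,
\begin{equation}\label{eq:nu}
\nu(\#^{k+1}v\#^{k+1})=\sum_{\gamma\in\Pi(v)}\mu(\ell^k\gamma\,\ell^k).
\end{equation}

For a word $m$ over $B$, let $\langle m\rangle$ be obtained by inserting $b^k$ between consecutive letters. If $m\in\calM$ has central factor $gpqg$, let $m^*$ be the same word with central factor $gqpg$. Fix a test $\rho$ and such a word $m\in\calM_\rho$. We compare \eqref{eq:nu} for the two records
\[
v=\rho\,b^k\langle m\rangle b^k\rho,\qquad v^*=\rho\,b^k\langle m^*\rangle b^k\rho .
\]
Both lie in $\calK$. They differ only in that the factor $b^kpb^kqb^k$ is replaced with $b^kqb^kpb^k$. This replacement preserves the multiset of blocks of length $k+1$, so the left sides of \eqref{eq:nu} agree. We examine the right sides one automaton at a time.

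The automaton (A5) accepts neither record. The automaton (A4) does not accept $v^*$, and it accepts $v$ exactly when $\rho=\init$.

In (A2), every accepting path reads the factor $b^kpb^kqb^k$ by loops at a single copy of some $\vmid_s$, where there is one loop per letter. The same is true of the accepting path of (A3). Indeed, inserting $b$, $p$ or $q$ between the two letters $g$ does not affect membership in $\calK$, so these letters label loops at the current vertex of the minimal automaton. Exchanging the $p$-loop and the $q$-loop is a bijection from the paths for $v$ to the paths for $v^*$. It preserves the multiset of blocks of $k+1$ edges, and hence the probability under $\mu$. So (A2) and (A3) contribute equally to both sums.

It remains to consider (A1). For a configuration $(s,m')$, condition $\mu$ on having just made $k$ turns of the $b$-loop at $\vin_s$ in (A1). Let $\Phi(s,m')$ be the conditional probability that it next reads $\langle m'\rangle$ on inner edges from $\vin_s$ to $\vout_s$, and then makes $k$ turns of the $b$-loop at $\vout_s$. Set
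\[
\Delta(s,m')=\Phi(s,m')-\Phi(s,m'^*).
\]
These quantities do not depend on the test.

Take a branch $(s,x,y)$ of $\rho$, and write $m=xm_sy$. All paths of (A1) for $v$ or $v^*$ along this branch have the same initial part, which ends with $k$ loops at $\vin_s$. They also have the same final part, which begins with $k$ loops at $\vout_s$. Since $\mu$ has order $k$, the branch contributes $\alpha_{\rho,s}\Phi(s,m_s)$ for $v$ and $\alpha_{\rho,s}\Phi(s,m_s^*)$ for $v^*$, with the same constant $\alpha_{\rho,s}>0$.

Subtracting the two instances of \eqref{eq:nu} gives
\begin{equation}\label{eq:key}
\sum_{(s,x,y)\text{ branch of }\rho}\alpha_{\rho,s}\,\Delta(s,m_s)+\iota_\rho=0,
\end{equation}
where $\iota_\rho$ is the contribution of (A4). It is positive for $\rho=\init$ and zero otherwise.

Let $c_0,c_1,\dots,c_j$ be the accepting computation. All these configurations have central factor $gpqg$. The test $\acc$ in \eqref{eq:key} gives $\Delta(c_j)=0$. The move that links $c_{i-1}$ with $c_i$ gives
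\[
\alpha\,\Delta(c_{i-1})+\alpha'\,\Delta(c_i)=0\qquad\text{with }\alpha,\alpha'>0 .
\]
By backward induction, $\Delta(c_0)=0$. But the test $\init$ gives $\Delta(c_0)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) follows from Proposition~\ref{prop:reject} and Lemma~\ref{lem:embed}. Statement (ii) follows from Proposition~\ref{prop:accept} and Lemma~\ref{lem:induce}.
\end{proof}

\section{The order of a lift}\label{sec:order}

\begin{lemma}\label{lem:fixed}
Given $(\calY,\calE,\kappa)$ and $k$, it is decidable whether some chain of order $k$ on $(\calY,\calE)$ lumps to a chain of order $k$ on $(\calX,\calD)$. For $\calX=\{0,1\}$, it is also decidable whether some such chain lumps to the fair coin.
\end{lemma}
\begin{proof}
See Section~\ref{pf:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\mathcal S$ be either of the two sets. Trying $k=1,2,\dots$ in Lemma~\ref{lem:fixed} gives a search that halts exactly on $\mathcal S$. So $\mathcal S$ is recursively enumerable.

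Given a machine $U$, the recursion theorem \cite{Rog} provides, effectively in $U$, a machine $T$ that runs $U$ in parallel with this search on its own lumping $\kappa_T$. It rejects if $U$ halts first, and accepts if the search halts first. The second case would contradict Theorem~\ref{thm:main}(ii), so it never occurs. If $U$ halts, then $T$ rejects and $\kappa_T\in\mathcal S$. If $U$ does not halt, then the search does not halt either, and $\kappa_T\notin\mathcal S$. This reduces the halting problem to $\mathcal S$.

Finally, a computable bound on the least order, together with Lemma~\ref{lem:fixed}, would decide whether the fair coin has a lift.
\end{proof}

\begin{proposition}\label{prop:fading}
For every $T$, the fair coin is the image under $\kappa_T$ of a stationary process on $(\calY,\calE)$ with the following properties. Its transition probabilities along $\calE$, given the whole past, are bounded away from zero. For some $\theta<1$, they differ by a factor $1+O(\theta^j)$ between two pasts that agree on their last $j$ states.
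\end{proposition}

\begin{proof}
Use the weights in the proof of Proposition~\ref{prop:reject} with $\Omega$ empty. A record $v$ then has total weight $1+\frac18 4^{-|v|}\delta[v\in\calI]$. Multiplying the final edge of (A3) by
\[
1-\tfrac16\,4^{-|v|}\,\delta[v\in\calI]
\]
restores the normalization. This is the only non-local factor of a path. It lies in $[5/6,1]$ and tends to $1$ exponentially in $|v|$.

Apply the construction of Section~\ref{pf:embed} to the fair coin. The transition probabilities are given by \eqref{eq:transition}. They are within constant factors of the same expression formed without the non-local factor, which takes finitely many positive values. Now take two pasts that agree on their last $j$ states, with $j$ large. If these states include a visit to $o$, the transition probabilities are equal. Otherwise both current records are of length at least $j/|A|-1$, and each term of \eqref{eq:transition} changes by a factor $1+O(4^{-j/|A|})$.
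\end{proof}

For an accepting $T$, the fair coin thus has a lift with exponentially fading memory, but no lift of finite order.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:machine}}\label{pf:machine}

We may assume that $T$ has one tape and moves its head at every step. Let $\Gamma$ be its tape alphabet together with $\bot$. A configuration of $T$ is represented by $(s,\,x\bot\,gpqg\,\bot y)$, where:
\begin{itemize}
\item $s$ holds the control state and the scanned symbol;
\item $x$ lists the visited cells left of the head, with the nearest at the left end;
\item $y$ lists the visited cells right of the head, with the nearest at the right end.
\end{itemize}

A step of $T$ to the right is simulated through fresh intermediate states. First push the written symbol on the left. Then pop a letter on the right. If it is a tape symbol, it becomes the scanned symbol. If it is $\bot$, push it back and take the blank as the scanned symbol. Steps to the left are symmetric. The accepting states are merged into $s_{\acc}$, the rejecting states into another state, and neither has an outgoing move.

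Every move changes the state. Each non-halting state has either a single push, or one pop for each letter of $\Gamma$ on a fixed side. This gives (i), and (iii) holds by construction.

A state reached by a pop never pops. So no computation, from any configuration, contains two consecutive pops. An ancestor of $(s,m)$ therefore has a word of length at most $|m|+1$, which gives (ii). \qed

\subsection{Proof of Lemma~\ref{lem:embed}}\label{pf:embed}

Let $X$ be a stationary binary chain with positive transition matrix $P$. Almost surely the word $11$ occurs infinitely often in both directions. Every $1$ ends a codeword and $\#$ is encoded by $1$. Hence $X$ parses uniquely into letters of $A$, and then into records, each followed by $\#$.

The map $\Sigma$ independently replaces each block $v\#$ with the subdivision of a path $\gamma\in\Pi(v)$, drawn with probability $w(\gamma)$. It is shift-equivariant, does not depend on $P$, and satisfies $\kappa(\Sigma X)=X$.

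Each block ends with the bit $1$. So $\Sigma X$ is a stationary concatenation of independent, identically distributed excursions from $o$. The excursion $y_1\cdots y_n$ that subdivides $\gamma$ has probability
\begin{equation}\label{eq:excursion}
w(\gamma)\prod_{t=1}^nP(\kappa(y_{t-1}),\kappa(y_t)),\qquad\text{with }\kappa(y_0)=1 .
\end{equation}
Attach each factor of $w$ to the first piece of the corresponding subdivided edge. Then \eqref{eq:excursion} takes the form $\prod_t\tilde\omega(y_1\cdots y_t)$. Here $\tilde\omega$ is positive and depends only on the last $k'$ edges of its argument, for some $k'$ independent of $P$.

For an initial segment $\eta$ of an excursion, let $h(\eta)$ be the sum, over all ways of completing the excursion, of the product of the remaining factors. It is positive because the graph is strongly connected. It is finite because its product with the factors of $\eta$ is a probability. It depends only on the last $k'$ edges of $\eta$.

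Given the whole past, with current segment $\eta$, the next edge is $y$ with probability
\begin{equation}\label{eq:transition}
\tilde\omega(\eta y)\,\frac{h(\eta y)}{h(\eta)} .
\end{equation}
This is positive for every edge $y$ that can follow. It is a function of $y$ and the last $k'$ edges of the past, since visits to $o$ can be read from the edges. So $\Sigma X$ is a chain of order $k'$.

For two matrices $P,P'$, the factor $w(\gamma)$ cancels from the ratio of the probabilities \eqref{eq:excursion}. The embedded chains therefore have the same likelihood ratio as the binary chains over any run of complete excursions. The divergence rate is the almost sure limit of the normalized log-likelihood ratio, so it is preserved. \qed

\subsection{Proof of Lemma~\ref{lem:induce}}\label{pf:induce}

Suppose that a chain on the edges of $G^{\mathrm{bin}}$ and its binary image both have order $k$. Condition on being at a vertex of $G$ at time $0$, and regroup the pieces into edges of $G$. This is the induced process on the visits to vertices of $G$, so it is stationary. It gives positive probability exactly to the paths of $G$. It has order $k$, because its last $k$ edges determine the last $k$ pieces.

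Its labels are obtained by parsing the binary image. Almost surely the past contains a bit $1$, so the codeword boundaries up to the present are determined by the past bits. In particular, the conditioning event depends only on the past bits. The probability of the next letter, given all past letters, is thus the probability of its codeword given all past bits. This depends only on the last $k$ bits, and hence only on the last $k$ letters. \qed

\subsection{Proof of Lemma~\ref{lem:memory}}\label{pf:memory}

Let the automaton for $f$ have states $1,\dots,J$, and let $d_t$ be its state after reading $u_1\cdots u_t$. Put $L=J+4$, and encode the state $j$ by the word
\[
c(j)=11\,0^j\,1\,0^{J+1-j}
\]
of length $L$. In a concatenation of these words, $11$ occurs only at the start of a codeword. The \emph{honest pattern} of $u$ is the prefix $\beta_1\cdots\beta_n$ of $c(d_0)\,c(d_L)\,c(d_{2L})\cdots$.

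For an honest pattern, the last $\min(t,2L)$ of the pairs $(u_i,\beta_i)$ with $i\le t$ determine both $d_t$ and $\beta_{t+1}$. If there are fewer than $2L$ pairs, they contain all of $u_1\cdots u_t$. Otherwise, the first occurrence of $11$ among them begins a complete codeword. This codeword gives the state at that point and the position modulo $L$, and the letters $u_i$ give the later states. Fix a decoder that returns these two values on honest lists, and an arbitrary state and bit on all other lists.

Now let $z_t=(\beta_t,\sigma_t)$ be arbitrary, and set $\sigma_0=1$. Let $\chi_t=1$ if $\beta_t$ is the bit that the decoder predicts from the preceding pairs, and $\chi_t=0$ otherwise. Let $\hat f$ be the value of $f$ at the state decoded at time $n$. By induction on $t$, all the $\chi_t$ equal $1$ exactly when $\beta$ is the honest pattern. In that case $\hat f=f(u)$.

With $k=2L+1$, define the positive weights
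\[
\omega(\eta_t)=\tfrac14\bigl(1+\tfrac12\chi_t\sigma_{t-1}\sigma_t\bigr),
\qquad
\omega_{\mathrm{end}}(\eta_n)=1+\tfrac12\hat f\sigma_n .
\]
Fix $\beta$, expand the product, and sum over $\sigma\in\{-1,1\}^n$. A monomial survives only if every $\sigma_t$ with $t\ge1$ appears in it an even number of times. This leaves the constant term and the product of all the non-constant terms. The sum is
\[
2^{-n}\Bigl(1+2^{-n-1}\hat f\prod_{t=1}^n\chi_t\Bigr).
\]
Summing over the $2^n$ patterns $\beta$ gives $1+\frac12 4^{-n}f(u)$. \qed

\subsection{Proof of Lemma~\ref{lem:fixed}}\label{pf:fixed}

Take as real unknowns the transition probabilities and stationary laws of a chain $\mu$ on $(\calY,\calE)$ and a chain $\nu$ on $(\calX,\calD)$, both of order $k$. The difference $\kappa_\star\mu(x_1\cdots x_n)-\nu(x_1\cdots x_n)$ can be written as $\alpha M_{x_1}\cdots M_{x_n}\mathbf 1$. The dimension is at most $d=|\calY|^k+|\calX|^k$, and the entries are polynomial in the unknowns.

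The span of the vectors $\alpha M_{x_1}\cdots M_{x_i}$ with $i\le n$ grows strictly with $n$ until it stabilizes. So the difference vanishes on all words as soon as it vanishes on the words of length at most $d$. This classical argument goes back to Blackwell and Koopmans \cite{BK}.

The question is therefore whether finitely many polynomial equations and inequalities with integer coefficients have a real solution. This is decidable by Tarski's theorem \cite{Tar}. For the fair coin, fix $\nu$. \qed

\end{document}
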